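# Twisted Witten classes and topological recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charbonnier, Chidambaram, Garcia-Failde and Giacchetto computed the descendant integrals of two shifts of the Witten $r$-spin class by topological recursion. We extend their theorem to the Witten class multiplied, on the moduli space of $r$-spin curves, by Chern polynomials attached to two powers of the universal root, with shifts in all directions. The spectral curves are deformations of quotients of the Fermat curve. Conversely, for $r\ge3$ we prove that, up to $\kappa$-classes, no other multiplicative twist by powers of the root has a compact spectral curve.

## 1. Introduction

Topological recursion on the Airy curve computes the intersection numbers of $\psi$-classes on $\overline{\mathcal M}_{g,n}$. This fact has two classical extensions. Inserting three Hodge classes subject to the Calabi–Yau condition leads to the mirror curve of the framed vertex [BM08, Zho09]. Inserting the Witten $r$-spin class $W^r$ leads to the curve $x=y^r$.

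The Witten class is a cohomological field theory (CohFT) on $V=\mathbb C\langle v_0,\dots,v_{r-2}\rangle$, and it can be shifted along any $\gamma=\sum\gamma_av_a$. The main theorem of [CCGG24] identifies the spectral curves of the shifts $r\epsilon v_{r-2}$ and $r\epsilon v_1$. They are $x=V_r(y,\epsilon)$ and $x=y^r-r\epsilon y$, where the Lucas polynomial is defined by $V_r(s+t,st)=s^r+t^r$. The statement for every shift is also known [DNOPS19, BBCKS23].

This paper combines the two extensions. The moduli space of $r$-spin curves carries Witten's top Chern class $c_{\rm vir}$, a universal root $\mathcal L^{r}\cong\omega_{\log}$, and a forgetful map $\mathsf f$ to $\overline{\mathcal M}_{g,n}$. Write $c(E;w)=\sum w^kc_k(E)$. For integers $m,m'$, set
$$
W^{m,m',w}_{g,n}=r^{1-g}\,\mathsf f_*\Bigl(c_{\rm vir}\cdot c(-R\pi_*\mathcal L^{m};w)\,c(-R\pi_*\mathcal L^{m'};-w)\Bigr).\tag{1.1}
$$
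At $w=0$ this is $W^r$.

**Theorem A.** *Let $r\ge2$, $w\in\mathbb C$ and $m+m'\equiv-1\pmod r$. For all $\gamma$ in a neighbourhood of $0$, which exhausts $V$ as $w\to0$, the $\gamma$-shift $\Omega$ of $W^{m,m',w}$ converges. Its descendant integrals are computed by topological recursion on an explicit compact spectral curve $\mathcal S_\gamma$:*
$$
\omega_{g,n}=(-r)^{g-1}\sum_{a_1,\dots,a_n=0}^{r-2}\int_{\overline{\mathcal M}_{g,n}}\Omega_{g,n}(v_{a_1}\otimes\cdots\otimes v_{a_n})\prod_{i=1}^n\sum_{k_i\ge0}\psi_i^{k_i}\,d\xi^{k_i,a_i}(z_i),\tag{1.2}
$$
*where $\xi^{k,a}=(d/dx)^k\xi^a$ for explicit Abelian integrals $\xi^a$. For $w\neq0$ the curves are as follows.*

1. *The curve $\mathcal S_0$ is*
$$
k^r=X^m\,\frac{X-1}{w},\qquad x=\frac1w\log X,
$$
*with its $\mathbb Z_r$-invariant bidifferential. Its genus is $\frac12\bigl(r+1-\gcd(r,m)-\gcd(r,m')\bigr)$. If $m+m'=-1$ then $y=k$. The curve $\mathcal S_\gamma$ arises by splitting the zero of $dx$ while keeping the periods of $dx$ fixed.*

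2. *Let $(m,m')=(0,-1)$, so that the first Chern polynomial in (1.1) is the Hodge class $\sum(-w)^i\lambda_i$. Let $k_1,\dots,k_r$ be the roots of $1+wk^r$, and put $z_j=k_j+\frac1r\sum_a\gamma_ak_j^{a+1-r}$. Then $\mathcal S_\gamma$ is $\mathbb P^1$ with*
$$
x=\frac1w\log\Bigl(w\prod_{j}(z-z_j)\Bigr),\qquad y=z,\qquad \xi^a=-\frac{\sum_jk_j^{-a-1}(z-z_j)^{-1}}{\sum_j(z-z_j)^{-1}}.
$$

The shift need not be semisimple. For the two shifts of [CCGG24], part (2) gives
$$
e^{wx}=1+wV_r(z,\epsilon)+w^2\epsilon^r\qquad\text{and}\qquad e^{wx}=wz^r+V_r(1,w\epsilon z)+w^{r-1}\epsilon^r .
$$
The main theorem of that paper is the case $w=0$ of these two examples. For $w\ne0$ some bound on $\gamma$ is necessary: when $r=2$, the shifted class in part (2) has $\Omega_{0,3}=(1-w\gamma_0/2)^{-1}$.

The second result shows that the range of Theorem A cannot be enlarged. By a *twisted Witten class* we mean
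$$
r^{1-g}\,\mathsf f_*\Bigl(c_{\rm vir}\cdot\exp\sum_{j,\;k\ge1}s_{j,k}\,\mathrm{ch}_k(R\pi_*\mathcal L^j)\Bigr),\tag{1.3}
$$
where $j$ runs over finitely many integers and the $s_{j,k}\in\mathbb C$ are arbitrary. Its quantum algebra is local of dimension $r-1$. The relevant spectral curves are therefore those on which $dx$ has a single zero, of order $r-1$. We attach a CohFT to every such curve in Section 4.

**Theorem B.** *Let $r\ge3$. Suppose that a twisted Witten class is isomorphic to the CohFT of a compact spectral curve of this kind. Then it equals $\exp(\sum_k t_k\kappa_k)\cdot W^{m,m',w}$ for some $t_k,w\in\mathbb C$ and some $m+m'\equiv-1\pmod r$. Apart from the function $y$, the curve is the curve $\mathcal S_0$ of Theorem A.*

*In particular, no non-trivial twist of $W^r$ by Hodge classes alone has such a curve.*

The framed vertex shows that Theorem B fails for $r=2$. As an application of Theorem A, we also obtain an $r$-KdV tau function from the integrals of $W^{0,-1,w}$ (Corollary 4.5).

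### Method of proof

A twist acts on $W^r$ through a diagonal $R$-matrix. For the class (1.1), its entries are ratios of two Gamma functions. The congruence on $m+m'$ turns these ratios into Beta integrals on a cyclic cover of the line.

To treat shifts, we replace a disc around the ramification point by the domain of a polynomial. We show that this deforms the CohFT by a shift, and that the family of CohFTs stays holomorphic when ramification points collide.

For the converse, a diagonal $R$-matrix forces the values of a certain function on the $r$ local sheets to form a regular polygon. We continue this configuration along the flat structure $|dx|$ and find that the local deck transformation is a global automorphism.

### Relation to existing work

- The Givental form of twisted Witten classes is due to Chiodo and Zvonkine [Chi08, CZ09]. For $r=2$, the product of the Witten class and a Chiodo class occurs in spin Hurwitz theory [GKL21]. Beta integrals play the same role as here in the orbifold vertex [FLZ20], where no Witten class is present.
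- Alexandrov [Ale21] proposed deformed Kontsevich models as higher spin analogues of triple Hodge integrals. Guo, Ji, Yang and Zhang [GJYZ26] related these models to topological recursion with $y=z$ and rational $dx$, and to a Givental action on $W^r$. This is the closest earlier result; see also [BKS24] for intersection formulae at higher ramification points. Theorem B determines when such an action comes from characteristic classes as in (1.3).
- The deformations of Section 4 are of Whitham type [Kri94, DNOPS18]. Lemma 2.1 is a form of the differential equations of Givental and Teleman [Tel12]. The idea of comparing $R$-matrices with a local model in order to cross the discriminant is taken from Janda [Jan18].

## 2. Witten classes and topological recursion

### 2.1. Cohomological field theories

We give $V$ the pairing $\eta(v_a,v_c)=\delta_{a+c,r-2}$. CohFTs need not have a flat unit. We use the $R$-matrix and translation actions of [PPZ15, CCGG24], and allow $R(0)$ to be any isometry. The shift of $\Omega$ along $\gamma$ is
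$$
\sum_{k\ge0}\frac1{k!}\,p_{k*}\Omega_{g,n+k}(\,\cdot\otimes\gamma^{\otimes k}),
$$
where $p_k$ forgets the last $k$ points. We write $p=p_1$.

Let $\Psi(u)\in\mathrm{Hom}(V,\mathbb C^{r-1})[[u]]$ satisfy $\Psi(u)\Psi(-u)^\dagger=\mathrm{Id}$. Let $h(u)\in\mathbb C^{r-1}[[u]]$ have all $h_i(0)\ne0$. We denote by $\Omega[\Psi,h]$ the Givental sum over stable graphs, with vertices coloured by $i=1,\dots,r-1$, and with the following weights:

- $h_i(0)^{2-2g-n}\exp\bigl(-\sum_{k\ge1}\kappa_k\,[u^k]\log h_i\bigr)$ at a vertex of type $(g,n)$ and colour $i$;
- $\Psi(\psi)v$ at a leg carrying $v$;
- $\mathsf E(\psi,\psi')=\bigl(\mathrm{Id}-\Psi(\psi)\Psi(\psi')^\dagger\bigr)/(\psi+\psi')$ at an edge.

Acting by $R$ replaces $\Psi$ with $\Psi R^{-1}$. Translating by $u\,t(u)$ replaces $h$ with $h-\Psi t$, as a formal series in $t(0)$.

**Lemma 2.1.** *Let $c$ be a diagonal matrix and $M(u)=\Psi(u)\Psi(0)^{-1}$. Vary each of the series $f=\Psi v_a$ and $f=h$ by*
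$$
\delta f=\frac1u\bigl(c\,f(u)-M(u)\,c\,f(0)\bigr).\tag{2.1}
$$
*Then $\Omega=\Omega[\Psi,h]$ varies by $\delta\Omega_{g,n}=p_*\Omega_{g,n+1}(\,\cdot\otimes v)$, where $\Psi(0)v=c\,h(0)$.*

The proof is in Appendix A.

### 2.2. Witten classes and their twists

The insertion $v_a$ corresponds to age $(a+1)/r$ of $\mathcal L$. We normalise $c_{\rm vir}$ so that $W^r=r^{1-g}\mathsf f_*c_{\rm vir}$ is the CohFT of [PPZ15, CCGG24]. It has degree $\bigl((r-2)(g-1)+\sum a_i\bigr)/r$.

Let $\mathbf v(u)\in V[[u]]$, and suppose the coefficient $\lambda$ of $v_0$ in $\mathbf v(0)$ is non-zero. Define $W[\mathbf v]$ as $\lambda^{2-2g-n}$ times the translation of $W^r$ by $u(v_0-\mathbf v/\lambda)$. The sum involved is finite for degree reasons.

Write $\langle\cdot\rangle$ for the fractional part and $B_k$ for the Bernoulli polynomials.

**Proposition 2.2** ([Chi08, CZ09]). *The class (1.3) equals $R\,W[\mathbf v]$, where*
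$$
R^{-1}v_a=\exp\Bigl(-\sum_{j,k}s_{j,k}\frac{B_{k+1}(\langle j(a+1)/r\rangle)}{(k+1)!}u^k\Bigr)v_a,\qquad
\mathbf v=\exp\Bigl(-\sum_{j,k}s_{j,k}\frac{B_{k+1}(j/r)}{(k+1)!}u^k\Bigr)v_0 .
$$

This results from applying Chiodo's formula to each $\mathcal L^j$, viewed as an $r$-th root of $\omega_{\log}^j$. The $\kappa$, $\psi$ and boundary terms exponentiate to the vertex, leg and edge weights. The Witten class factorises at the nodes, and nodes of age zero contribute nothing by Ramond vanishing.

Set
$$
\mathsf G_{q,q'}(u)=\exp\Bigl(-\sum_{k\ge1}\frac{(-w)^kB_{k+1}(q)+w^kB_{k+1}(q')}{k(k+1)}\,u^k\Bigr),
$$
and let $q_a=\langle m(a+1)/r\rangle$ and $q'_a=\langle m'(a+1)/r\rangle$. Since $c(-E;w)=\exp\sum_k(-w)^k(k-1)!\,\mathrm{ch}_k(E)$, the class (1.1) corresponds to
$$
R^{-1}v_a=\mathsf G_{q_a,q'_a}\,v_a,\qquad\mathbf v=\mathsf G_{m/r,m'/r}\,v_0.\tag{2.2}
$$

### 2.3. Topological recursion

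A *compact spectral curve* $(\Sigma,dx,y,B)$ consists of:

- a compact connected Riemann surface $\Sigma$ and a meromorphic $1$-form $dx$;
- a function $y$, holomorphic with $dy\neq0$ near the zeros of $dx$;
- a symmetric bidifferential $B=\omega_{0,2}$ whose only pole is a double pole of biresidue $1$ on the diagonal.

Giving $B$ amounts to giving a Lagrangian complement $\Lambda$ of $H^{1,0}$ in $H^1(\Sigma,\mathbb C)$, namely the span of the classes of $B(\cdot,z)$. The correlators $\omega_{g,n}$ are those of [EO07], or of [BE13] when $dx$ has multiple zeros, with the signs of [CCGG24].

Suppose that $dx$ has exactly $r-1$ zeros, all simple. Near the $i$-th zero write $x=x_i-\zeta_i^2/2$. For a form $\varphi$ holomorphic there, define the formal Gaussian integral
$$
\mathsf L_i(\varphi)=\sqrt{\frac{-r}{2\pi u}}\int e^{-\zeta_i^2/2u}\,\varphi\ \in\mathbb C[[u]].
$$
The vector $\mathsf L=(\mathsf L_i)_i$ satisfies
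$$
\mathsf L(f\,dx)=-u\,\mathsf L(df).\tag{2.3}
$$

Consider Abelian integrals $\xi$ with $[d\xi]\in\Lambda$ whose only singularities are simple poles at zeros of $dx$. Let $\Xi$ be the space of the forms $\xi\,dx$, modulo $\mathbb C\,dx$. The map $\varphi\mapsto\mathsf L(\varphi)(0)$ is an isomorphism $\Xi\to\mathbb C^{r-1}$.

**Theorem 2.3** ([Eyn14, DOSS14, DNOPS18]). *Let $\phi_0,\dots,\phi_{r-2}\in\Xi$ satisfy*
$$
r\sum_{dx=0}\operatorname{Res}\frac{\phi_a\phi_c}{dx}=\delta_{a+c,r-2}.\tag{2.4}
$$
*Put $\Psi v_a=\mathsf L(\phi_a)$, $h=\mathsf L(dy)$ and $\xi^a=-r\,\phi_{r-2-a}/dx$. Then $\Psi(u)\Psi(-u)^\dagger=\mathrm{Id}$, and (1.2) holds with $\Omega=\Omega[\Psi,h]$.*

This is the correspondence recalled in [CCGG24, §2.3], with the constant $C=\sqrt{-r}$, after one integration by parts.

**Theorem 2.4** ([BE13, BBCKS23]). *Consider a holomorphic family of spectral curves whose ramification points lie in a disc $D_b$. Suppose that $x$ maps $D_b$ properly onto a fixed disc, and that $y$ is injective on $D_b$. Then the correlators, evaluated outside $D_b$, are holomorphic in $b$, including where ramification points collide.*

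## 3. Cyclic curves and Beta functions

Consider a series $F=x^{\nu-1}\sum_{k\ge0}f_kx^k$ with $f_0\ne0$ and $\nu\notin\mathbb Z$. Define
$$
\rho[F]=f_0^{-1}\sum_{k\ge0}f_k\,\nu(\nu+1)\cdots(\nu+k-1)\,(-u)^k .
$$
One checks termwise that $\rho[dF/dx]=\rho[F]$. Let $w\ne0$ and $X=e^{wx}$, and set
$$
F_{q,q'}=X^q\Bigl(\frac{X-1}w\Bigr)^{-q-q'}.
$$

**Lemma 3.1.** *We have $\rho[F_{q,q'}]=\mathsf G_{q,q'}$.*

*Proof.* The coefficients of both sides are polynomials in $w,q,q'$. We may thus assume $w>0$ and $\nu=1-q-q'>0$. Put $s=1/(wu)$. By Watson's lemma, $\rho[F_{q,q'}]$ is the asymptotic expansion of
$$
\frac{s^\nu}{\Gamma(\nu)}\int_0^1X^{s+q-1}(1-X)^{\nu-1}dX=s^\nu\,\frac{\Gamma(s+q)}{\Gamma(s+1-q')}.
$$
The Stirling series of $\log\Gamma(s+q)$ has the terms $(-1)^{k+1}B_{k+1}(q)/(k(k+1)s^k)$. The claim follows from $B_{k+1}(1-q')=(-1)^{k+1}B_{k+1}(q')$. ∎

Let $\Sigma$ be the smooth completion of $k^r=X^m(X-1)/w$. Let $\sigma$ be its automorphism $k\mapsto\theta k$, where $\theta=e^{2\pi i/r}$. The form $dx=dX/(wX)$ has simple poles over $X=0,\infty$. Its only zero is the point $o$ over $X=1$, of order $r-1$. Counting these zeros and poles gives the genus stated in Theorem A. At $o$ we use the coordinate $\zeta=x^{1/r}=k+\cdots$.

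For $0\le a\le r-2$, the congruence on $m+m'$ gives
$$
\ell_a:=q_a+q'_a+\tfrac{a+1}r\in\{1,2\}.
$$
The function $F_a:=F_{q_a,q'_a}$ is $k^{a+1}$ times a rational function of $X$. It behaves like $X^{q_a}$ over $0$, like $X^{-q'_a}$ over $\infty$, and like $\zeta^{a+1-r\ell_a}$ at $o$.

**Lemma 3.2.**

1. *The forms $F_a\,dx$ with $\ell_a=1$ and $q_a,q'_a>0$ are a basis of $H^{1,0}$. The indices $a$ and $r-2-a$ never both occur. The only $\sigma$-invariant complement of $H^{1,0}$ is $\Lambda=H^{0,1}$.*
2. *Let $\xi^a=-\zeta^{-a-1}+O(\zeta)$ be the Abelian integral which is regular away from $o$ and has $[d\xi^a]\in H^{0,1}$. Then*
$$
\xi^{r-2-a}=-F_a\quad\text{if }\ell_a=1,\qquad d\xi^{r-2-a}=\bigl(1-\tfrac{a+1}r\bigr)F_a\,dx\quad\text{if }\ell_a=2 .
$$

*Proof.* There is no invariant holomorphic form, because $\Sigma/\sigma=\mathbb P^1$. A form with eigenvalue $\theta^{a+1}$ is $S(X)F_a\,dx$ with $S$ rational. If it is holomorphic, the local behaviour of $F_a$ forces $S$ to have no poles. A non-zero constant $S$ works exactly under the stated conditions. In that case $\ell_{r-2-a}=3-\ell_a=2$. Hence $H^{1,0}$ and $H^{0,1}$ have no common eigenvalue, which proves (1).

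The expressions in (2) have the required expansion at $o$ and are regular elsewhere. For the second one, note that $\ell_a=2$ implies $q_a,q'_a>0$. In the first case $d\xi$ is exact. In the second, its eigenvalue does not occur in $H^{1,0}$, so its class lies in $H^{0,1}$. ∎

It remains to choose $y$. Put $\ell=(m+m'+1)/r$. Let $y\in\zeta+\zeta x\,\mathbb C\{x\}$ be the series such that $(d/dx)^\ell y$ is proportional to $F_{m/r,m'/r}$. For $\ell<0$ this means that $y$ is proportional to $(d/dx)^{-\ell}F_{m/r,m'/r}$. If $\ell=0$ then $y=k$, and if $\ell\le1$ then $dy$ is meromorphic on all of $\Sigma$.

Together with $\Lambda=H^{0,1}$, these data define a compact spectral curve $\mathcal S^{m,m',w}$. For $w=0$ we let it be the $r$-Airy curve $(\mathbb P^1,\,x=\zeta^r,\,y=\zeta)$.

## 4. The spectral curves

This section proves the following form of Theorem A.

**Theorem 4.1.** *Let $\mathcal S_b$ be the deformation of $\mathcal S^{m,m',w}$ constructed in §4.1, and let $\gamma(b)$ be given by (4.2). Then $b\mapsto\gamma(b)$ is invertible near $0$. For small $b$, the $\gamma(b)$-shift of $W^{m,m',w}$ converges and satisfies (1.2) on $\mathcal S_b$.*

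In §§4.1–4.3, $\mathcal S$ is an arbitrary compact spectral curve on which $dx$ has a single zero $o$, of order $r-1$.

### 4.1. Splitting the ramification point

Write $x=\zeta^r$ near $o$. Choose a disc $D=\{|\zeta|\le\varrho\}$ on a neighbourhood of which $y$ is injective, and let $\Sigma'$ be the closure of its complement. Define $\xi^a=-\zeta^{-a-1}+O(\zeta)$ as in Lemma 3.2, with $[d\xi^a]\in\Lambda$, and put
$$
\phi_a=-\tfrac1r\,\xi^{r-2-a}\,dx=\bigl(\zeta^a+O(\zeta^r)\bigr)d\zeta .
$$

Let $\mathcal N$ be the space of holomorphic forms on $\Sigma'$ whose class lies in $\Lambda\subset H^1(\Sigma)=H^1(\Sigma')$. If $\nu\in\mathcal N$, then $\nu/dx$ is a holomorphic function on $\Sigma'$, so $d(\nu/dx)\in\mathcal N$. Since $\Lambda$ is Lagrangian, Riemann's bilinear identity gives
$$
\oint_{\partial D}f\,\nu=0\qquad\text{whenever }df,\nu\in\mathcal N.\tag{4.1}
$$

For small $b\in\mathbb C^{r-1}$, set
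$$
P_b(z)=z^r+\sum_{a=0}^{r-2}b_az^a,\qquad D_b=\{|P_b|\le\varrho^r\}.
$$
Glue $D_b$ to $\Sigma'$ by $\zeta=P_b(z)^{1/r}=z+O(z^{-1})$. This gives a holomorphic family of compact surfaces $\Sigma_b$, with $x=P_b$ on $D_b$. The same subspace $\Lambda$ defines a bidifferential $B_b$.

Let $\varphi$ be a holomorphic form on $D$. There is a unique holomorphic form $[\varphi]_b$ on $D_b$ such that $[\varphi]_b-\varphi$ extends from $\partial D$ to an element of $\mathcal N$. For existence, take $\frac1{2\pi i}\oint_{\partial D}B_b(\cdot,z')\int^{z'}\varphi$, which is holomorphic in $b$. Uniqueness follows from $\Lambda\cap H^{1,0}(\Sigma_b)=0$.

We define $\mathcal S_b=(\Sigma_b,dx,y_b,B_b)$ and its auxiliary data by
$$
dy_b=[dy]_b,\qquad\phi_{a,b}=[\phi_a]_b,\qquad\xi^a_b=-r\,\frac{\phi_{r-2-a,b}}{dx},
$$
$$
\gamma_a(b)=\frac r{2\pi i}\oint_{\partial D}y_b\,\phi_{r-2-a}.\tag{4.2}
$$

Call $b$ *generic* if $P_b'$ has simple roots. We have $\xi^a_b=\xi^a+\nu/dx$ with $\nu\in\mathcal N$, so $d\xi_b^a\in\mathcal N$. Hence $\phi_{a,b}\in\Xi$ for generic $b$. By (4.1), the integral $\frac r{2\pi i}\oint_{\partial D}\phi_{a,b}\phi_{c,b}/dx$ does not depend on $b$. At $b=0$ it equals $\delta_{a+c,r-2}$. Thus (2.4) holds, and Theorem 2.3 provides a CohFT
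$$
\Omega_b=\Omega[\Psi_b,h_b]
$$
on $(V,\eta)$. It does not depend on the ordering or the signs of the $\zeta_i$.

### 4.2. The deformation is a shift

**Proposition 4.2.** *The functions $\gamma_a$ vanish at $b=0$ and are local coordinates there. For generic $b$,*
$$
\frac{\partial}{\partial\gamma_a}\,\Omega_{b;g,n}=p_*\Omega_{b;g,n+1}(\,\cdot\otimes v_a).\tag{4.3}
$$

*Proof.* Fix a direction in $b$. Denote the derivative at fixed $z$ by a dot, and the derivative at fixed $x$ by $\delta$. For a function $f_b$ holomorphic on $D_b$,
$$
\delta f\,dx=\dot f\,dx-\dot P\,df.\tag{4.4}
$$
Clearly $\gamma(0)=0$. At $b=0$, formula (4.4) gives $\delta\gamma_a=-\operatorname{Res}_{o}\zeta^{-a-1}\dot P\,dy$. The Jacobian is therefore triangular with diagonal entries $-y'(o)\neq0$.

Now let $b$ be generic, and put $c=\mathrm{diag}(-\delta x_i)$. Suppose that $df_b=[\varphi]_b$ for a fixed $\varphi$. Then $d\,\delta f\in\mathcal N$, so (4.4) shows that $\delta f\,dx\in\Xi$. It also shows that $\mathsf L(\delta f\,dx)(0)=c\,\mathsf L(df)(0)$. On $\Xi$ we have $\mathsf L(\cdot)=M(u)\,\mathsf L(\cdot)(0)$, with $M$ as in Lemma 2.1.

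Differentiating the integral $\int e^{(P_b-x_i)/u}df$ and using (2.3), we get
$$
u\,\delta\mathsf L(df)=c\,\mathsf L(df)-\mathsf L(\delta f\,dx)=c\,\mathsf L(df)-M\,c\,\mathsf L(df)(0).
$$
For $\varphi=\phi_a$ and $\varphi=dy$, this is (2.1).

Lemma 2.1 now applies, and its vector $v$ has the coordinates of $\delta y\,dx$ in the basis $\phi_{a,b}$. By (2.4) and (4.1), these coordinates are
$$
\frac r{2\pi i}\oint\delta y\,\phi_{r-2-a,b}=\frac r{2\pi i}\oint\delta y\,\phi_{r-2-a}=\delta\gamma_a .\qquad∎
$$

We mark the data of the $r$-Airy curve with a superscript $\circ$. In this case $b$ is arbitrary, $\mathcal S_b^\circ$ is $(\mathbb P^1,\,x=P_b,\,y=z)$, and
$$
\phi^\circ_{a,b}=\tfrac1{a+1}\,d\bigl(P_b^{(a+1)/r}\bigr)_+ ,
$$
where $+$ denotes the polynomial part. We need the known fact [DNOPS19] that
$$
\Omega^\circ_b\ \text{ is the shift of }W^r\text{ along }\gamma^\circ(b).\tag{4.5}
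$$

In our normalisation it can be seen as follows. It is trivial for $r=2$. For $r\ge3$ and $P_b=z^r-r\epsilon z$, we have $\phi^\circ_{a,b}=z^adz$ and $\gamma^\circ=r\epsilon v_1$. At this point (4.5) is the identification of the $v_1$-shift in [CCGG24]. Both sides satisfy (4.3), so they agree near this point, and hence on the connected generic locus. Note that $\gamma^\circ$ is polynomial in $b$, and so is the shifted class.

### 4.3. The limit $b\to0$

Let $H_b$ be the space of holomorphic forms on $D_b$ with coefficients in $\mathbb C[[u]]$, modulo the relations $f\,dx\equiv-u\,df$. Repeated division by $P_b'$ shows that the $\phi^\circ_{a,b}$ are a basis of $H_b$. We use it to identify $H_b$ with $V[[u]]$.

Let $A_b(u)v_a$ be the class of $\phi_{a,b}$, and let $\mathbf v_b(u)$ be the class of $dy_b$. Their coefficients are holomorphic in $b$ near $0$, and $A_0(0)=\mathrm{Id}$.

**Proposition 4.3.** *The CohFT $\Omega_b$ extends holomorphically to a neighbourhood of $b=0$ that does not depend on $(g,n)$. Moreover,*
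$$
\Omega_0=A_0^{-1}\,W[\mathbf v_0].
$$

*Proof.* By (2.3), we have $\Psi_b=\Psi^\circ_bA_b$ and $h_b=\Psi_b^\circ\mathbf v_b$. Thus $A_b$ is symplectic, and
$$
\Omega_b=A_b^{-1}\,\Theta(b,\mathbf v_b),\qquad\Theta(b,\mathbf v):=\Omega[\Psi^\circ_b,\Psi^\circ_b\mathbf v].
$$

Fix $(g,n)$. By its graph sum, $\Theta$ is a rational function of $b$ and of finitely many coefficients of $\mathbf v$. Its denominator divides a power of the product of the discriminant of $P_b'$ and the resultant
$$
N(b,\mathbf v)=\prod_{P_b'(z)=0}\ \sum_a\mathbf v^a(0)\,\frac{\phi^\circ_{a,b}}{dz}.
$$
So $N^K\Theta$ is a polynomial in $\mathbf v$ for large $K$.

The Taylor series of $\Theta$ at $\mathbf v=v_0$ is the translation of $\Omega^\circ_b$ by $u(v_0-\mathbf v)$. By (4.5), its coefficients are polynomials in $b$. Hence $N^K\Theta$ is also polynomial in $b$, and $\Theta$ is regular wherever $N\ne0$. The same Taylor series, together with homogeneity in $\mathbf v$, gives $\Theta(0,\mathbf v)=W[\mathbf v]$.

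Finally, $N(b,\mathbf v_b)\neq0$ for small $b$, because $dy_b$ does not vanish on $D_b$. ∎

We call $\Omega_0$ *the CohFT of $\mathcal S$*. By Theorems 2.3 and 2.4, formula (1.2) holds with $\Omega_b$ for all small $b$, including $b=0$.

### 4.4. Proof of the theorem

*Proof of Theorem 4.1.* In $H_0$ we have
$$
x^k\zeta^ad\zeta\equiv\nu(\nu+1)\cdots(\nu+k-1)(-u)^k\,\zeta^ad\zeta,\qquad\nu=\tfrac{a+1}r,\tag{4.6}
$$
and $x^k\,dx\equiv0$. For the curve $\mathcal S^{m,m',w}$, this gives $A_0v_a=\rho[\xi^{r-2-a}]\,v_a$ and $\mathbf v_0=\rho[y]\,v_0$.

The series $\rho$ is unchanged by differentiation. Lemmas 3.1 and 3.2 therefore give
$$
A_0v_a=\mathsf G_{q_a,q'_a}v_a,\qquad\mathbf v_0=\mathsf G_{m/r,m'/r}v_0 .
$$
By (2.2) and Proposition 4.3, we conclude that $\Omega_0=W^{m,m',w}$.

Equation (4.3) extends to all small $b$ by continuity. Iterating it shows that the Taylor series of $\Omega_b$ in the coordinates $\gamma$ is the shift of $\Omega_0$. This series converges because $\Omega_b$ is holomorphic. ∎

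The curve with parameter $w\ne0$ is obtained from the one with $w=1$ by rescaling $\zeta$ and $y$ by $w^{-1/r}$. By (4.2), the theorem thus holds on a domain $|\gamma_a|<\varepsilon|w|^{-(r-a)/r}$, with $\varepsilon>0$ independent of $w$. These domains exhaust $V$ as $w\to0$.

### 4.5. The rational case

*Proof of Theorem A(2).* For $(m,m')=(0,-1)$ we have $\Sigma=\mathbb P^1$, $X=1+wk^r$, $y=k$ and
$$
\phi_a=\frac{k^a\,dk}{1+wk^r}=-\frac1r\sum_j\frac{k_j^{a+1}\,dk}{k-k_j}.
$$

The function $y_b$ has a single simple pole, so it is a global coordinate $z$ on $\Sigma_b$. We normalise it by $z=k+O(k^{-1})$. Then $X=w\prod_j(z-z_j)$ with $\sum z_j=0$, where $z_j$ is the value of $z$ at $k=k_j$.

The form $\phi_{a,b}$ has the same residues as $\phi_a$, now located at the $z_j$. This gives the formula for $\xi^a$. In (4.2) we may replace $z$ by $z-k$ and take residues outside $D$, which yields
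$$
\gamma_a=\sum_j(z_j-k_j)\,k_j^{r-1-a}.
$$
Fourier inversion gives the formula for $z_j$. ∎

**Example 4.4.** Take $\gamma=0$. The recursion is unchanged if $(x,y)$ is replaced by $(z^r,z/(1+wz^r))$, and one finds
$$
\omega_{1,1}=\tfrac{r-1}{24}\bigl(d\xi^{1,0}-w\,d\xi^{0,0}\bigr).
$$
On the geometric side, the term $-w\lambda_1$ contributes $-w\frac{r-1}{24}$. The contribution of $\mathrm{ch}_1(R\pi_*\mathcal L^{-1})$ is $w\bigl(\frac{r-1}{24r}-\frac{r-1}{24r}\bigr)=0$, as required.

The next statement deforms the integrability part of Witten's $r$-spin conjecture. Define linear forms in variables $\mathsf p_1,\mathsf p_2,\dots$ by
$$
t_{0,a}=-\mathsf p_{a+1},\qquad t_{k+1,a}=-\frac1r\sum_jj\,(\mathsf p_{j+r}+w\,\mathsf p_j)\frac{\partial t_{k,a}}{\partial\mathsf p_j}.
$$

**Corollary 4.5.** *The series*
$$
\exp\sum_{\substack{n\ge1\\2g-2+n>0}}\frac{(-r)^{g-1}\hbar^{2g-2+n}}{n!}\sum_{a_i,k_i}\int_{\overline{\mathcal M}_{g,n}}W^{0,-1,w}_{g,n}(v_{a_1}\otimes\cdots\otimes v_{a_n})\prod_i\psi_i^{k_i}t_{k_i,a_i}
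$$
*is a tau function of the $r$-KdV hierarchy in the times $\mathsf p_j/j$.*

*Proof.* On a rational spectral curve with simple ramification, the expansions of the correlators in a global coordinate at a regular point define a KP tau function [ABDKS24]. Apply this in the coordinate $1/z$ for generic $b$, and let $b\to0$.

At $b=0$ we have $\xi^a=-z^{-a-1}$ and $\frac d{dx}z^{-j}=-\frac jr(z^{-j-r}+wz^{-j})$. So the substitution $z^{-j}\mapsto\mathsf p_j$ sends $\xi^{k,a}$ to $t_{k,a}$. No $\mathsf p_j$ with $r\mid j$ occurs. ∎

## 5. The converse

Let $r\ge3$, and let $\mathcal S$ be a compact spectral curve as in §4.1.

**Proposition 5.1.** *If $A_0(u)$ is diagonal, then $(\Sigma,dx,B)$ is that of some $\mathcal S^{m,m',w}$.*

*Proof.* By (4.6), the hypothesis means that
$$
\xi^a\in\zeta^{-a-1}\mathbb C\{x\}+\mathbb C\{x\}\quad\text{for all }a.\tag{5.1}
$$
The meromorphic function $f=r\,d\xi^0/dx$ has its only pole at $o$, where $f\sim\zeta^{-r-1}$. By (5.1), the vector $(f(\theta^j\zeta))_{j\in\mathbb Z_r}$ lies in the plane
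$$
\Pi=\{(\alpha+\beta\theta^{-j})_j:\alpha,\beta\in\mathbb C\}.
$$

Let $\Sigma^*$ be the complement of the zero and the poles of $dx$. The vector field $d/dx$, acting diagonally, foliates $(\Sigma^*)^r$. Let $\mathcal G$ be the leaf containing the tuples $(\theta^j\zeta)_j$. At every point $(z_j)\in\mathcal G$ we have $(f(z_j))_j\in\Pi$, by analytic continuation. The $z_j$ are pairwise distinct, because the diagonals are unions of leaves.

*Step 1: the $r$ points reach $o$ together.* Take a path $[0,1)\to\mathcal G$ of finite $|dx|$-length. The poles of $dx$ are at infinite distance, so each $z_j$ converges in $\Sigma^*\cup\{o\}$. Suppose that one of them tends to $o$, and let $\lambda$ be its $\zeta$-coordinate. We claim that all of them tend to $o$, with $\zeta(z_j)=\theta^j\zeta(z_0)$ eventually.

Put $e_j=\lim\lambda^{r+1}f(z_j)$. If $z_j\not\to o$, then $e_j=0$. If $z_j\to o$, then $\zeta(z_j)^r-\lambda^r$ is eventually constant, hence zero. In that case $e_j=\lambda/\zeta(z_j)$ is an $r$-th root of unity. The non-zero $e_j$ are distinct, and there is at least one.

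Since $(e_j)\in\Pi$, we get $e_j=\alpha+\beta\theta^{-j}$ with $\beta\neq0$. So the $e_j$ are the vertices of a regular $r$-gon, and at most one of them is $0$.

If three vertices lie on the unit circle, that circle is the circumcircle. Then $\alpha=0$, which is the claim. Otherwise $r=3$, and the vertices are $0$ and two cube roots of unity. That triangle has sides $1,1,\sqrt3$, a contradiction.

*Step 2: the automorphism.* The projection $z_0\colon\mathcal G\to\Sigma^*$ is a local isometry. By Step 1, every smooth path in $\Sigma^*$ lifts, so it is a covering.

Take a point of $\mathcal G$ with $z_0$ near $o$, and lift the radial segment from $z_0$ to $o$. Step 1 shows that the point is the tuple $(\theta^j\zeta(z_0))_j$. The covering therefore has one sheet.

The map $\sigma=z_1\circ z_0^{-1}$ extends $\zeta\mapsto\theta\zeta$ to $\Sigma^*$. By analytic continuation, $\sigma^r=\mathrm{id}$ and $\sigma^*dx=dx$. Hence $\sigma$ extends to an automorphism of $\Sigma$.

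*Step 3: the curve.* The form $dx$ descends to a form without zeros on $\Sigma/\sigma$. The quotient map is branched only at the image of $o$ and at poles of $dx$. There are three possibilities for the quotient.

- An elliptic curve with a holomorphic form. This is impossible, because a cyclic cover cannot have exactly one branch point.
- $(\mathbb P^1,dX)$. This gives the $r$-Airy curve, on which $B$ is unique.
- $(\mathbb P^1,dX/(wX))$. Normalising $X(o)=1$, Kummer theory gives $k^r=X^m(X-1)/w$ for some $m$. We set $m'=-m-1$.

*Step 4: the bidifferential.* In the last case, $B$ differs from the invariant bidifferential by $\sum\beta_{ac}\,\varpi_a\otimes\varpi_c$. Here $\varpi_a=F_a\,dx/r=\zeta^a(1+O(x))d\zeta$ runs over the basis of Lemma 3.2.

The form $d\xi^c$ is the coefficient of $\zeta^cd\zeta$ in $B(\cdot,\zeta)$. So it differs from the form in Lemma 3.2 by $\sum_a\beta_{ac}\varpi_a$. By (5.1), $\beta_{ac}=0$ unless $a+c=r-2$. No such pair occurs in the basis, so $B$ is the invariant bidifferential. ∎

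We also need to know that the $R$-matrix can be read off from the CohFT. The following lemma is proved in Appendix B.

**Lemma 5.2.** *Let $R_1(0)=R_2(0)=\mathrm{Id}$. If $R_1W[\mathbf v_1]$ and $R_2W[\mathbf v_2]$ are isomorphic, then $R_1$ and $R_2$ are conjugate by a constant diagonal matrix.*

*Proof of Theorem B.* By Proposition 2.2, the twisted class is $R\,W[\mathbf v]$ with $R$ diagonal and $\mathbf v\in(1+u\mathbb C[[u]])v_0$. Proposition 4.3 and Lemma 5.2 give $A_0=R^{-1}$. By Proposition 5.1 and §4.4, $R$ is one of the matrices (2.2). Changing $\mathbf v$ within $(1+u\mathbb C[[u]])v_0$ multiplies the class by a factor $\exp\sum t_k\kappa_k$. This proves the first part.

A twist by Hodge classes alone has a scalar $R$-matrix. For $w\ne0$, regard $\mathsf G_{q,q'}$ as a series in $s^{-1}=wu$. Under $s\mapsto s+1$ it is multiplied by
$$
(1+s^{-1})^{1-q-q'}\,\frac{s+q}{s+1-q'}.
$$
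So it determines $q+q'$ modulo $\mathbb Z$, and the diagonal entries in (2.2) are pairwise distinct. For $r\ge3$, a scalar $R$-matrix therefore forces $w=0$ and $R=\mathrm{Id}$. ∎

## Appendix A. Proof of Lemma 2.1

We push forward the graph sum for $\Omega_{g,n+1}(\cdot\otimes v)$. The last leg carries $f=\Psi v=Mc\,h(0)$, and $f_i(0)/h_i(0)=c_i$.

Suppose first that its vertex, of colour $i$, remains stable. Since $\kappa_k=p^*\kappa_k+\psi_{n+1}^k$, the vertex weight is the pulled-back weight divided by $h_i(\psi_{n+1})$. So the last leg contributes $(f_i/h_i)(\psi_{n+1})$.

The positive powers push forward by $p_*\psi_{n+1}^{k+1}=\kappa_k$. They produce the variation $\delta\log h_i=(c_i-f_i/h_i)/u$, which is (2.1) for $h$. By the string equation, the constant term $c_i$ lowers by one the power of $\psi$ at each other half-edge in turn.

Otherwise the last leg lies on a trivalent vertex of genus zero, which is contracted. This inserts the matrix $c$ on a leg or on an edge.

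The total contribution to a leg is therefore
$$
c\,\frac{\Psi(u)-\Psi(0)}u+\mathsf E(u,0)\,c\,\Psi(0)=\frac{c\,\Psi(u)-M(u)\,c\,\Psi(0)}u=\delta\Psi .
$$
The total contribution to an edge is
$$
c\,\frac{\mathsf E(u,u')-\mathsf E(0,u')}u+\frac{\mathsf E(u,u')-\mathsf E(u,0)}{u'}\,c+\mathsf E(u,0)\,c\,\mathsf E(0,u').
$$
After multiplication by $uu'$, this expression and $\delta\mathsf E$ both become
$$
u'c\,\mathsf E+u\,\mathsf E\,c-c+M(u)\,c\,M(u')^\dagger .\qquad∎
$$

## Appendix B. Proof of Lemma 5.2

We use Givental's description of genus zero [Giv04]. The genus zero potential of $W[\mathbf v]$ is the germ at $-u\mathbf v$ of the Lagrangian cone of $W^r$, and $R$-matrices act linearly on such germs. The tangent spaces to this germ are the Brieskorn lattices $H_b$ of §4.3, for $b$ in the formal neighbourhood of $0$. They are embedded in $V((u))$ by parallel transport for the connection $\nabla=\partial_b+\partial_bP_b/u$.

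Over an algebraic closure of the fraction field of $\mathbb C[[b]]$, the map $\mathsf L$ turns $\nabla$ into $d+\mathrm{diag}(dx_i)/u$. The $dx_i$ are non-zero and pairwise distinct. Looking at lowest-order terms in $u$, we obtain two facts.

- The family $H_b$ has no non-zero flat section.
- Every flat endomorphism is diagonal with entries in $\mathbb C[[u]]$. It is then a scalar, because the Galois group permutes the critical points transitively.

Let $\mathsf g$ be an isometry giving the isomorphism, and set $R=R_2^{-1}\mathsf gR_1$. Then $R\,W[\mathbf v_1]=W[\mathbf v_2]$. Comparing tangent spaces gives $RH_b=H_{\varphi(b)}$ for a formal automorphism $\varphi$ of the base.

The $dx_i$ are the eigenvalues of $u\nabla$ on $H_b/uH_b$, and the $x_i$ vanish at $b=0$. Hence $\varphi$ preserves the set of critical values. It therefore preserves the Euler field $\sum x_i\partial_{x_i}$, so it is a weighted homogeneous polynomial map. It also preserves the discriminant $\prod x_i=0$.

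Consequently $\varphi$ lifts to a linear automorphism of the space of roots of $P_b$ that normalises $S_r$. Such an automorphism is a permutation times a scalar $\vartheta$, and preserving the critical values forces $\vartheta^r=1$ (compare [Her02, §5.3]). The rotation $z\mapsto\vartheta z$ acts on $H_0$ by $\mathrm{diag}(\vartheta^{a+1})$. After composing with a rotation, $R$ preserves every $H_b$, so it is a scalar by the second fact. Thus
$$
R=\chi(u)\,\mathsf g,\qquad\mathsf g=\pm\,\mathrm{diag}(\vartheta^{a+1}),\qquad\chi(0)=1,\quad\chi(u)\chi(-u)=1 .
$$

It remains to show that $\chi=1$. The degree condition $\sum(a_i+1)\equiv2g-2+n\pmod r$ shows that $\mathsf g\,W[\mathbf v_1]$ is again of the form $W[\mathbf v]$. By Mumford's formula, $\chi$ acts as a translation followed by multiplication by $\mathsf H=\exp\sum_k\sigma_k\,\mathrm{ch}_{2k-1}(\mathbb E)$. Here all $\sigma_k$ vanish only if $\chi=1$. So
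$$
\mathsf H\cdot W[\mathbf v_3]=W[\mathbf v_2]
$$
for some $\mathbf v_3$.

In genus zero $\mathsf H=1$, so the two germs of the cone differ by the translation $u(\mathbf v_3-\mathbf v_2)$. Each point of a cone lies in its own tangent space. Hence this vector lies in every $H_b$, and it vanishes by the first fact. Undoing the translation gives $\mathsf H\cdot W^r=W^r$.

The same identity holds after a semisimple shift, since $\mathsf H$ is compatible with the forgetful maps. The degree zero part of the shifted class on $\overline{\mathcal M}_{g,1}$ is then non-zero for a suitable insertion. Thus $\mathsf H=1$ on every $\overline{\mathcal M}_{g,1}$. Finally, $\mathrm{ch}_{2g-1}(\mathbb E)$ is a non-zero multiple of $\lambda_g\lambda_{g-1}\ne0$, so every $\sigma_g$ vanishes. ∎
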